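# Pair Correlation of Dirichlet $L$-Functions and the Zeros of Modular $L$-Functions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

In Iwaniec-Luo-Sarnak [ILS] it was found that a statement about primes alone can restrict the zeros of $GL_2$ $L$-functions. They assume cancellation in sums of $e(2\sqrt p/c)$ over primes in progressions. From this they carry the density theorem for low lying zeros past the support $(-2,2)$. They also exclude real zeros $\beta>13/14$ for forms of level one and large weight, provided that the nonreal zeros are on the critical line, and they announce that this proviso can be dropped.

In this paper we show that the pair correlation of Dirichlet $L$-functions, at the edge of its known range, controls *all* zeros of *all* modular $L$-functions. Any power saving at that edge gives one zero-free half-plane for all of them.

For $GL_1$ the half-plane $\Re s>7/8$ was obtained in [OAI]. Alpöge has since announced the Riemann Hypothesis for Dirichlet $L$-functions (see the account in [So]). We call that statement GRH and keep it as an explicit assumption. For a general cusp form only the classical zero-free region is known, and [So] describes the obstacles to extending the new methods. We have not obtained an unconditional half-plane for $GL_2$: Theorems 3 and 5 below rest on unproved hypotheses about primes.

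A *test function* $U$ is a smooth function supported in $[1,2]$. Estimates involving $U$ are meant uniformly on any set of test functions on which each derivative is bounded. Fix a smooth $w\ge0$, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. For characters $\psi,\psi'$ to a prime modulus $r$ put

$$\theta(\psi;q,a)=\sum_{p\equiv a\ (q)}\psi(p)(\log p)\,U(p/x),$$

$$\mathcal C(x,Q;\psi,\psi')=\sum_q(\bar\psi\psi')(q)^2\,w(q/Q)\sideset{}{^*}\sum_{a\ (q)}\theta(\psi;q,a)\overline{\theta(\psi';q,a)}.\tag{1}$$

Call the pair $\psi,\psi'$ *admissible* if neither character is principal and $\psi^2\ne\psi'^2$.

The sum (1) is a covariance of Barban-Davenport-Halberstam type. By the explicit formula it measures the correlation between the low zeros of $L(s,\chi\psi)$ and of $L(s,\chi\psi')$, as $\chi$ runs over the characters of moduli about $Q$, at the frequency $\alpha=\log x/\log Q$. These two sets of zeros should be independent. For $\alpha<2$ the known methods confirm this.

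**Theorem 1**: Assume GRH. For an admissible pair, $r\le x$ and $1\le Q\le x/4$,

$$\mathcal C(x,Q;\psi,\psi')\ll Qx^{1+\epsilon}\min\Big\{1,\ r\Big(\frac{x}{Q^2}+\frac1{\sqrt x}\Big)\Big\}.$$

At $Q=\sqrt x$, that is at $\alpha=2$, the bound is $x^{3/2+\epsilon}$. We ask for any improvement of this exponent.

**Hypothesis 2**: There are $0<\delta\le\frac12$ and $A\ge0$ such that, for admissible pairs and $r\le Q\le\sqrt x$,

$$\mathcal C(x,Q;\psi,\psi')\ll x^{3/2-\delta}r^A.$$

Our main result is the following.

**Theorem 3**: Assume GRH for Dirichlet $L$-functions and Hypothesis 2. Let $f$ be a cuspidal newform of any level and nebentypus, either holomorphic of any weight or a Maass form of weight zero. Then

$$L(s,f)\ne0\qquad\text{for}\quad \Re s>1-\frac{\delta}{4A+7}.$$

**Remarks**:

(A). The half-plane depends neither on $f$ nor on the height. Nothing is assumed about the zeros of any $GL_2$ $L$-function. The hypothesis contains no Kloosterman sums and no phase from a trace formula.

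(B). The sum (1) has about $Q^2$ terms of typical size $x/Q$. Square-root cancellation would allow $A=0$ and any $\delta<\frac12$, giving the half-plane $\Re s>13/14$.

(C). Theorem 1 is a variant of work of Hooley [Ho] and Friedlander-Goldston [FG], and of the asymptotic large sieve [CIS], which gives pair correlation for $|\alpha|<2$ [CLLR]. We prove it in the Appendix in order to locate the threshold. Theorem 3 shows what lies just beyond it. A precedent is the theorem of Conrey-Iwaniec [CI] that zero spacings can exclude Landau-Siegel zeros. For other uses of correlations between distinct Dirichlet $L$-functions see [KLM].

(D). The idea is as follows. A zero near $\Re s=1$ makes the primes correlate with the coefficients $\lambda_f(n)$, and hence with Kloosterman sums to moduli $rq\approx\sqrt x$. This gives the vectors $\bar\psi(q)^2\theta(\psi;q,a)$, for the various $\psi$ modulo a small prime $r$, a common component. Hypothesis 2 says that these vectors are nearly orthogonal.

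The frequency $\alpha=2$ can also be reached with small conductors and heights about $\sqrt x$. It then corresponds to primes in intervals of length about $\sqrt x$ (see [GM], [MS]), and it governs the exponential sums of [ILS]. For $(a,c)=1$ let $\Lambda_{c,a}(n)$ be $\Lambda(n)-c/\varphi(c)$ if $n\equiv a\ (c)$, and $0$ otherwise. Let $\mathfrak S(h)$ be the twin prime singular series. The next hypothesis is an averaged Hardy-Littlewood formula with some power saving.

**Hypothesis 4**: There are $\delta>0$ and an integer $A\ge1$ such that, for $\sqrt x\le H\le x^{1/2+\delta}$, $(a,c)=1$, and smooth $F$ supported in $[1,2]\times[-1,1]$,

$$\begin{aligned}&\sum_{m\ne n}\Lambda_{c,a}(m)\Lambda_{c,a}(n)F\Big(\frac nx,\frac{m-n}H\Big)\\&\qquad=\frac{x}{\varphi(c)}\sum_{0\ne h\equiv0\ (c)}\Big(\mathfrak S(h)-\frac c{\varphi(c)}\Big)\int F\Big(u,\frac hH\Big)du+O\big(x^{1-\delta}c^A\|F\|_{C^A}\big).\end{aligned}$$

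Following [ILS], fix $0\le h\in C_0^\infty(0,\infty)$, not identically zero. Average over the Hecke cusp forms $f$ of level one by

$$A_K[X_f]=\sum_{k\text{ even}}h\Big(\frac{k-1}K\Big)\frac{2\pi^2}{k-1}\sum_{f\text{ of weight }k}\frac{X_f}{L(1,\mathrm{sym}^2f)}.$$

For an even Schwartz function $\phi$ with $\hat\phi$ compactly supported, put $D_K(f,\phi)=\sum\phi(\gamma_f\log K^2/2\pi)$, summed over the nontrivial zeros $\frac12+i\gamma_f$.

**Theorem 5**: Assume Hypothesis 4. There are $\eta,B>0$ such that for $(a,c)=1$

$$\sum_{p\equiv a\ (c)}(\log p)\,e(2\sqrt p/c)\,U(p/x)\ll x^{3/4-\eta}c^B.\tag{2}$$

Moreover there is $v>2$ such that, whenever $\hat\phi$ is supported in $(-v,v)$,

$$\lim_{K\to\infty}\frac{A_K[D_K(f,\phi)]}{A_K[1]}=\int_{-\infty}^\infty\phi(t)\,dt+\frac{\phi(0)}2.\tag{3}$$

## 2 Large moduli

### 2.1 Preliminaries

Let $\chi$ be a character of modulus at most $x^3$, and let $\delta_\chi$ be $1$ or $0$ according as $\chi$ is principal or not. Under GRH the explicit formula ([IK], Chapter 5) gives, for real $t$,

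$$\sum_p\chi(p)(\log p)\Big(\frac px\Big)^{it}U\Big(\frac px\Big)=\delta_\chi\,x\int U(u)u^{it}du+O\big(x^{1/2}\log^2(x(2+|t|))\big).\tag{4}$$

The same holds with $w$ in place of $U$.

Let $\psi$ be nonprincipal modulo $r\le x$, and let $q\le x$ with $r\nmid q$. Then $\chi\psi$ is nonprincipal for every $\chi$ modulo $q$. By orthogonality and (4), $\sum_a^*|\theta(\psi;q,a)|^2\ll x^{1+\epsilon}$. The moduli divisible by $r$ do not contribute to (1). Hence for *any* two nonprincipal characters, and $1\le Q\le x/4$,

$$\mathcal C(x,Q;\psi,\psi')\ll Qx^{1+\epsilon}.\tag{5}$$

Let $f$ be as in Theorem 3, with level $N$ and normalized Hecke eigenvalues $\lambda(m)$. We use the bounds of Rankin-Selberg and Wilton (see [Iw1], [Iw2]),

$$\sum_{m\le M}|\lambda(m)|^2\ll_fM,\qquad \sum_{m\le M}\lambda(m)e(\alpha m)\ll_fM^{1/2+\epsilon},\tag{6}$$

the second uniformly in real $\alpha$. We also use Voronoi's formula.

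**Proposition 1** ([KMV], Theorem A.4). Let $(c,aN)=1$ and $g\in C_0^\infty(0,\infty)$. Then

$$\sum_m\lambda(m)e\Big(\frac{am}c\Big)g(m)=\sum_\pm\frac{\omega_\pm(c)}{c\sqrt N}\sum_m\overline{\lambda(m)}\,e\Big(\pm\frac{\overline{aN}m}c\Big)g^\pm\Big(\frac m{c^2N}\Big).$$

Here $|\omega_\pm(c)|\le1$, and $\omega_\pm(c)$ does not depend on $a$. The transforms are $g^\pm(y)=\int g(u)\mathcal J^\pm(4\pi\sqrt{uy})\,du$, where $\mathcal J^\pm$ are the Bessel kernels attached to the weight or Laplace eigenvalue of $f$.

The kernels are $O_f(z^{-1})$ for $0<z\le1$. For large arguments one integrates by parts. Thus if $g(u)=V(u/x)$, with $V$ supported in $[\frac12,3]$ and each derivative bounded, then

$$g^\pm(y)\ll_{f,\sigma}x(xy)^{-\sigma}\qquad\text{for every }\sigma\ge\tfrac12.\tag{7}$$

The last tool is Jutila's form of the circle method. We apply it with factorable moduli, as Munshi does in [Mu].

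**Proposition 2** ([Ju]). Let $\mathcal S$ be a nonempty set of positive integers up to $C$, let $\Phi=\sum_{c\in\mathcal S}\varphi(c)$, and let $x>2$. Put

$$I(\alpha)=\frac x{2\Phi}\sum_{c\in\mathcal S}\sideset{}{^*}\sum_{a\ (c)}\mathbf 1\big(\|\alpha-a/c\|\le1/x\big).$$

Then $\int_0^1|1-I(\alpha)|^2d\alpha\ll C^2\Phi^{-2}x^{1+\epsilon}$.

**Proof.** The mean of $I$ is $1$. For $\ell\ne0$ its $\ell$-th Fourier coefficient is

$$\frac1\Phi\,\frac{\sin(2\pi\ell/x)}{2\pi\ell/x}\sum_{c\in\mathcal S}\ \sum_{d\mid(c,\ell)}d\,\mu(c/d).$$

The double sum is at most $C\sum_{d\mid\ell}1$ in absolute value. Now apply Parseval's identity. □

### 2.2 Kloosterman sums over primes

Hypothesis 2 enters only in the next estimate. GRH alone gives it with the square root factor replaced by $1$.

**Proposition 3**. Assume GRH and Hypothesis 2. Let $x$ be large, let $r$ be a prime with $r\le Q\le\sqrt x$, and let $r\nmid k$. For each prime $q\in(Q,2Q]$ let $k_q$ be an integer prime to $q$ with $k_q\equiv k\ (r)$. Then

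$$\sum_{\substack{Q<q\le2Q\\ q\text{ prime}}}\Big|\sum_p(\log p)U\Big(\frac px\Big)S(1,k_qp;rq)\Big|\ll rQ^2x^{\frac12+\epsilon}\Big(\frac1r+\frac{r^Ax^{\frac12-\delta}}Q\Big)^{\frac12}+\frac xr.$$

**Proof.** The primes $r$, $q$ and $p$ are distinct. We have

$$S(1,n;rq)=S(1,n\bar r^2;q)\,S(1,n\bar q^2;r).$$

For $r\nmid n$, expansion in characters gives

$$S(1,n;r)=\frac1{r-1}\sum_{\psi\ (r)}\tau(\bar\psi)^2\psi(n),\tag{8}$$

where $\tau$ is the Gauss sum. Insert (8) with $n=kp\bar q^2$.

The principal character has $\tau^2=1$. For each $q$ it contributes

$$\frac1{r-1}\sum_p(\log p)U(p/x)S(1,k_q\bar r^2p;q)\ll\frac1r\Big(\frac xq+qx^{\frac12+\epsilon}\Big),$$

by (8) to the modulus $q$ and (4). After summation over $q$ this is acceptable.

The other characters contribute $\sum^*_{a\,(q)}S(1,k_q\bar r^2a;q)Z(q,a)$, where

$$Z(q,a)=\sum_{\psi\ne\psi_0}\gamma(\psi)\,\bar\psi(q)^2\,\theta(\psi;q,a),\qquad\gamma(\psi)=\frac{\tau(\bar\psi)^2\psi(k)}{r-1}.$$

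Note that $|\gamma(\psi)|\le2$ and that $\gamma(\psi)$ is independent of $q$. So $Z(q,a)$ is defined for every modulus $q$, prime or not.

By Parseval's identity, $\sum_a|S(1,k_q\bar r^2a;q)|^2\le q^2$. Apply Cauchy's inequality in $q$ and $a$, and then drop the primality of $q$ by positivity. The total contribution of the nonprincipal characters is

$$\ll Q^{3/2}\Big(\sum_qw(q/Q)\sideset{}{^*}\sum_{a\ (q)}|Z(q,a)|^2\Big)^{1/2}.\tag{9}$$

On opening the square, the sum in parentheses becomes

$$\sum_{\psi,\psi'\ne\psi_0}\gamma(\psi)\overline{\gamma(\psi')}\,\mathcal C(x,Q;\psi,\psi').$$

At most $2r$ of these pairs have $\psi^2=\psi'^2$, and for them we use (5). The rest are admissible. So the sum is $\ll rQx^{1+\epsilon}+r^{A+2}x^{3/2-\delta}$. Substituting in (9) completes the proof. □

### 2.3 Proof of Theorem 3

Fix $f$, a test function $W$, and a number

$$0<\rho<\frac{4\delta}{4A+7}.\tag{10}$$

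Implied constants may now depend on these. We shall prove that

$$\Sigma(x):=\sum_p\lambda(p)(\log p)W(p/x)\ll x^{1-\rho/4+\epsilon}.\tag{11}$$

Take $x$ large and put

$$R=x^\rho,\qquad Q=x^{1/2-3\rho/4},\qquad\text{so that}\quad (RQ)^2=x^{1+\rho/2}.$$

Since $\rho<2/7$ we have $N<R<2R\le Q\le\sqrt x$. Let $\mathcal S$ consist of the products $rq$ of primes with $R<r\le2R$ and $Q<q\le2Q$. These moduli are prime to $N$, and $\Phi\asymp(RQ)^2(\log x)^{-2}$.

Define

$$P(\alpha)=\sum_p(\log p)W(p/x)e(-\alpha p),\qquad T(\alpha)=\sum_m\lambda(m)w(m/x)e(\alpha m).$$

Since $w=1$ on the support of $W$, we have $\Sigma(x)=\int_0^1PT\,d\alpha$. Also $\|P\|_2\ll x^{1/2+\epsilon}$, and $\|T\|_\infty\ll x^{1/2+\epsilon}$ by (6). Proposition 2 gives $\|1-I\|_2\ll x^{-\rho/4+\epsilon}$. Therefore

$$\Sigma(x)=\frac1{2\Phi}\int_{-1}^1\sum_{c\in\mathcal S}\sideset{}{^*}\sum_{a\ (c)}P\Big(\frac ac+\frac\beta x\Big)T\Big(\frac ac+\frac\beta x\Big)d\beta+O(x^{1-\rho/4+\epsilon}).\tag{12}$$

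Fix $\beta\in[-1,1]$. Each derivative of

$$U(u)=W(u)e(-\beta u),\qquad V(u)=w(u)e(\beta u)$$

is bounded uniformly in $\beta$. Apply Proposition 1 to $T$, with $g(u)=V(u/x)$. By (7) with $\sigma$ large, the terms with $m>M:=x^{\rho/2+\epsilon}$ contribute $O(1)$ to (12). For the others, (7) with $\sigma=\frac12$ gives

$$c^{-1}g^\pm\big(m/(c^2N)\big)\ll(x/m)^{1/2}.$$

The sum over $a$ is

$$\sideset{}{^*}\sum_{a\ (c)}e\Big(\frac{-ap\pm\bar a\bar Nm}c\Big)=S(1,\mp m\bar Np;c).$$

Thus the first term of (12) is

$$\ll1+\sup_\beta\frac{x^{1/2}}\Phi\sum_\pm\sum_{m\le M}\frac{|\lambda(m)|}{\sqrt m}\sum_{rq\in\mathcal S}\Big|\sum_p(\log p)U\Big(\frac px\Big)S(1,\mp m\bar Np;rq)\Big|.\tag{13}$$

For small $\epsilon$ we have $M<R$, so $m$ is prime to $rq$. The class of $\mp m\bar N$ modulo $r$ does not depend on $q$. Hence Proposition 3 applies for each $m$ and $r$. By (10),

$$R^Ax^{1/2-\delta}Q^{-1}=x^{(A+3/4)\rho-\delta}\le x^{-\rho}=R^{-1}.$$

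The sum over $rq\in\mathcal S$ in (13) is therefore

$$\ll R^{3/2}Q^2x^{1/2+\epsilon}+x\ll\Phi\,x^{1/2+\epsilon}R^{-1/2}.$$

By (6), $\sum_{m\le M}|\lambda(m)|m^{-1/2}\ll M^{1/2}$. So (13) is $\ll x^{1+\epsilon}(M/R)^{1/2}\ll x^{1-\rho/4+\epsilon}$, and (11) follows.

It remains to pass to the zeros. Put $D(s)=\sum_p\lambda(p)(\log p)p^{-s}$. The local parameters of $f$ at $p$ are at most $p^{1/4}$ in absolute value [GJ]. Hence $D(s)+L'/L(s,f)$ is holomorphic in $\Re s>3/4$. So $D$ is meromorphic there and has a pole at every zero of $L(s,f)$.

With $\tilde W(s)=\int W(u)u^{s-1}du$, we have for $\Re s$ large

$$\tilde W(s)D(s)=\int_1^\infty\Sigma(x)x^{-s-1}dx.$$

By (11) the right side is holomorphic in $\Re s>1-\rho/4$. Given $s_0$ in this half-plane, choose $W$ with $\tilde W(s_0)\ne0$. Then $D$ is regular at $s_0$, so $L(s_0,f)\ne0$. Letting $\rho$ tend to the upper limit in (10) proves Theorem 3. □

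## 3 Short intervals

### 3.1 Preliminaries

We need to know that the singular series has no large Fourier coefficient at the frequencies which will occur.

**Proposition 4**. Fix $\kappa>0$. Let $G$ be smooth and supported in $[-1,1]$, with each derivative bounded. Suppose that $H$ is large, $\alpha H\ge H^\kappa$ and $\alpha^2H\le1$. Then

$$\sum_{0\ne h\equiv0\ (c)}\Big(\mathfrak S(h)-\frac c{\varphi(c)}\Big)G(h/H)e(\alpha h)\ll c^2H^\epsilon.$$

**Proof.** We have $\mathfrak S(h)=\sum_{l\mid h}g(l)$, where $g$ is supported on even squarefree $l$ and is there a constant multiple of $\prod_{2<p\mid l}(p-2)^{-1}$. In particular $g(l)\ll l^{-1+\epsilon}$. Group the terms by $d=[c,l]$, and note that $l\ge d/c$. This gives

$$\Big(\mathfrak S(h)-\frac c{\varphi(c)}\Big)\mathbf 1_{c\mid h}=\sum_{d\mid h}b(d),\qquad b(d)\ll c^2d^{-1+\epsilon}.$$

Only $d\le H$ occur in our sum. By Poisson summation,

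$$\sum_{0\ne h\equiv0\ (d)}G(h/H)e(\alpha h)=-G(0)+\frac Hd\sum_{k\in\mathbf Z}\hat G\Big(H\Big(\frac kd-\alpha\Big)\Big).$$

The terms $-G(0)$ contribute $O(c^2H^\epsilon)$.

Take $\epsilon<\kappa/2$. Up to a negligible error we may restrict to $|k/d-\alpha|\le H^{\epsilon-1}$. Then $1\le k\ll H$ and $d\asymp k/\alpha$. For given $k$, the integer $d$ lies in an interval of length $O(kH^{\epsilon-1}\alpha^{-2})$. These terms contribute

$$\ll c^2H^\epsilon\sum_{k\ll H}\frac{H\alpha^2}{k^2}\Big(\frac{kH^\epsilon}{H\alpha^2}+1\Big)\ll c^2H^{3\epsilon}.\qquad\square$$

### 3.2 Proof of (2)

The method is van der Corput's differencing. With $\delta,A$ as in Hypothesis 4, put $\eta_0=\min(\delta/A,\frac18)$ and $H=x^{1/2+\eta_0}$. If $c>x^{\eta_0/2}$, the sum in (2) is trivially $\ll x\le x^{1/2}c^{1/\eta_0}$. So assume that $c\le x^{\eta_0/2}$ and that $x$ is large.

Let $z_n=\Lambda_{c,a}(n)e(2\sqrt n/c)U(n/x)$. The sum in (2) differs from $\sum z_n$ by $O(cx^{1/2})$. Indeed the higher prime powers contribute $O(x^{1/2})$. For the constant $c/\varphi(c)$, write $n=a+cl$. The phase has the monotone derivative $n^{-1/2}$ with respect to $l$, so the Kuzmin-Landau inequality applies.

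Choose a real smooth $k$, supported in $[-\frac12,\frac12]$, with $\int k=1$. Put $k_2(v)=\int k(t+v)k(t)\,dt$. Then

$$\sum_nz_n=\frac1H\int\sum_nz_nk\Big(\frac{n-y}H\Big)dy,$$

where $y$ runs over an interval of length $O(x)$. Cauchy's inequality gives

$$\Big|\sum_nz_n\Big|^2\ll\frac xH\sum_{m,n}z_m\bar z_n\,k_2\Big(\frac{m-n}H\Big).\tag{14}$$

The terms $m=n$ in the double sum give $O(x^{1+\epsilon})$. The others form the left side of Hypothesis 4, with

$$F(u,v)=U\Big(u+\frac{vH}x\Big)\overline{U(u)}\,k_2(v)\,e\Big(\frac2c\big(\sqrt{xu+vH}-\sqrt{xu}\big)\Big).$$

Here $\|F\|_{C^A}\ll(H/\sqrt x)^A\le x^\delta$, so the error term in the hypothesis is $O(xc^A)$.

For the main term fix $u\in[1,2]$ and put $\alpha=1/(c\sqrt{xu})$. The phase of $F$ is $\alpha Hv$ plus a function whose $v$-derivatives are all $O(H^2x^{-3/2})=O(1)$. Hence $F(u,h/H)=G(h/H)e(\alpha h)$ with $G$ as in Proposition 4. Also $\alpha H\gg x^{\eta_0/2}$ and $\alpha^2H\le1$. By Proposition 4 the main term is $O(x^{1+\epsilon}c^2)$.

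Now (14) gives $|\sum z_n|^2\ll x^{3/2-\eta_0+\epsilon}c^{A+2}$. This proves (2), with $\eta=\eta_0/3$ and $B=\max(A+1,1/\eta_0)$. □

## 4 Application to low lying zeros

We deduce (3) from (2) along the lines of [ILS], Section 2.2. There, in (22)-(32) and the subsequent estimate of the term $IV$, the following is shown unconditionally. If $\hat\phi$ is supported in $(-\frac73,\frac73)$, then (3) holds as soon as

$$\mathcal E=\sum_{c\ge1}\frac1{\sqrt c}\sum_p\frac{\log p}{p^{3/4}}S(1,p;c)\,e\Big(\frac{2\sqrt p}c\Big)\hat\phi\Big(\frac{\log p}{2\log K}\Big)V_h\Big(\frac{cK^2}{8\pi\sqrt p}\Big)$$

is $o(\log K)$. Here $V_h$ is a Schwartz function depending only on $h$.

Let $\hat\phi$ be supported in $(-v,v)$, with $v\le7/3$. A smooth partition of unity splits the sum over $p$ into $O(\log K)$ pieces $p\in[x,2x]$, with $x\le K^{2v}$. By the decay of $V_h$ we may restrict to $c\le C:=x^{1/2}K^{\epsilon-2}$. In particular we may assume $x\ge K^{4-2\epsilon}$, and then $p\nmid c$.

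After removal of the factor $x^{-3/4}$, the smooth weight is a test function of $p/x$, with each derivative bounded uniformly in $c$, $x$ and $K$. Split $p$ into classes modulo $c$, and use $|S(1,a;c)|\le c$ together with (2). Each piece is

$$\ll x^{-\eta}\sum_{c\le C}c^{B+3/2}\ll K^{-(4-2\epsilon)\eta+(v-2+\epsilon)(B+5/2)}.$$

Hence $\mathcal E=o(1)$ if $v<2+4\eta/(B+\frac52)$. This completes the proof of Theorem 5. □

## 5 Appendix. The range $Q>\sqrt x$

We prove Theorem 1 by passing to the complementary divisor. The first bound is (5). For the second we may assume that $Q\ge\sqrt x$, that $r\le\sqrt x$, and that $x$ is large.

Put $\nu=\bar\psi\psi'$ and $\xi=\nu^2$. Both are nonprincipal. Since every $q$ in (1) is less than $x$,

$$\mathcal C=\sum_q\xi(q)w(q/Q)\sum_{p\equiv p'\ (q)}\psi(p)\bar\psi'(p')(\log p)(\log p')U(p/x)\overline{U(p'/x)}.$$

As $\sum_q\xi(q)w(q/Q)\ll r$, the terms $p=p'$ give $O(rx^{1+\epsilon})$. Conjugating and exchanging $\psi$ with $\psi'$ reduces the terms $p<p'$ to the terms $p>p'$. For the latter write $p-p'=q\ell$, with $\ell\le2x/Q$.

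Fix $\ell$. The primes $p,p'$ are units modulo $\ell r$. Expanding in characters of $p\bar p'$ gives

$$\mathbf 1_{\ell\mid p-p'}\ \xi\Big(\frac{p-p'}\ell\Big)\psi(p)\bar\psi'(p')=\sum_{\chi\ (\ell r)}c_\ell(\chi)\,\chi(p)\,(\bar\chi\nu)(p'),$$

$$c_\ell(\chi)=\frac1{\varphi(\ell r)}\sum_{j\ (r)}\xi(j)\,(\psi\bar\chi)(1+\ell j).$$

In particular $\sum_\chi|c_\ell(\chi)|\le r$.

The smooth weight is $F(p/x,p'/x)$, where

$$F(y,y')=U(y)\overline{U(y')}\,w\big((y-y')/\Delta\big),\qquad\Delta=\ell Q/x\le2.$$

Its support has area $O(\Delta)$. Each application of $y\partial_y+y'\partial_{y'}$ costs $O(1)$, and each application of $y\partial_y$ costs $O(1/\Delta)$. Therefore

$$F(y,y')=w(y)w(y')\iint\tilde F(t,t')y^{it}y'^{it'}dt\,dt',\qquad\tilde F(t,t')\ll\frac\Delta{(1+\Delta|t|)^2(1+|t+t'|)^2}.$$

Apply (4) to the sums over $p$ and $p'$. The product of the two error terms gives $O(rx^{1+\epsilon})$ for each $\ell$, and $O(rx^{2+\epsilon}/Q)$ in all.

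A main term occurs for $p$ only when $\chi=\chi_0$, and for $p'$ only when $\chi$ is induced by $\nu$. These cases are distinct. In each of them $c_\ell(\chi)=J\bar\xi(\ell)/\varphi(\ell)$, with $|J|\le1$ and $J$ independent of $\ell$. To see this, substitute $j\to\bar\ell j$ if $r\nmid\ell$; if $r\mid\ell$, both sides vanish. The sum over $\ell$ thus produces

$$\Omega(y)=\sum_\ell\frac{\bar\xi(\ell)}{\varphi(\ell)}w(y/\ell),$$

which vanishes for $y<\frac12$. Insert $\ell/\varphi(\ell)=\sum_{d\mid\ell}\mu^2(d)/\varphi(d)$ and sum by parts. This gives $\Omega(y)\ll ry^{-1}\log(2+y)$.

The main term for $\chi=\chi_0$ now contributes

$$J\sum_{p'}\nu(p')(\log p')\overline{U(p'/x)}\,G(p'/x),\qquad G(u)=Q\int U(u+Qy/x)\,\Omega(y)\,dy.$$

On $[1,2]$ the function $G$ and each of its derivatives are $O(rQ\log^2x)$. By (4) the contribution is $O(rQx^{1/2+\epsilon})$. The other case is the same with $p$ and $p'$ exchanged. Altogether

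$$\mathcal C\ll rx^\epsilon\big(x^2/Q+Qx^{1/2}\big),$$

which proves Theorem 1. □
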